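\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\T}{{\rm T}}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Eigenvalue amplitudes of the toroidal Potts model\\
by inclusion-exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the decomposition
$Z=\sum_{l,D_k} b^{(l,D_k)}K_{l,D_k}$, due to Richard and Jacobsen, of the
random-cluster partition function on a finite torus into ordinary traces. Both
sides are invariant under moving the line along which the torus is cut open, so
an induction on the width reduces the problem to a pure rotation of the time
slice. For a rotation, one alternating sum cancels every connectivity state
below the top level, and gives the amplitude as the trace of a power of a
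$2\times2$ matrix, corrected by a single term. No states are enumerated, no
homotopy classes are classified, and no linear system is inverted. The proof
holds for all $Q$, all edge-dependent couplings and all lattices.
\end{abstract}

\section{Introduction}

In the random-cluster representation \cite{FK}, the Potts model on a finite
graph $G=(V,E)$ with couplings $J_e$ has the partition function
\begin{equation}
 Z=\sum_{E'\subseteq E}Q^{c(E')}\prod_{e\in E'}({\rm e}^{J_e}-1)\,,
\end{equation}
where $c(E')$ counts the clusters of $(V,E')$. We take for $G$ a lattice of
width $L$ and length $N$, drawn without crossings on a torus. Its transfer
matrix has diagonal blocks $\T_{l,D_k}$, labelled by a number $l$ of bridges
(the {\em level}) and by an irreducible representation (irrep) $D_k$ of the
cyclic group $C_l$ which permutes them. The {\em character} $K_{l,D_k}$ is the
trace of $(\T_{l,D_k})^N$, or of the ordered product of $N$ such blocks if the
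couplings vary from one time step to the next.

Richard and Jacobsen \cite{RJ} showed that
\begin{equation}
 Z=\sum_{l=0}^{L}\sum_{D_k}b^{(l,D_k)}K_{l,D_k}\,,
 \label{main}
\end{equation}
where the amplitudes are $1$ at level $0$, $Q-1$ at level $1$, and
\begin{equation}
 b^{(l,D_k)}=\frac1l\sum_{a=1}^{l}{\rm e}^{2\pi ika/l}\,
 \tilde b^{(a\wedge l)}(Q)\qquad\mbox{for }l\ge2\,.
 \label{ampl}
\end{equation}
Here $\wedge$ denotes the greatest common divisor, and $\tilde b^{(d)}$ is the
polynomial defined by
\begin{equation}
 \tilde b^{(d)}(Q)=2\cos(2\pi de_0)+(-1)^d(Q-1)\,,\qquad
 \sqrt Q=2\cos(\pi e_0)\,.
 \label{btilde}
\end{equation}
They also identified (\ref{ampl}) with the multiplicities which Read and Saleur
\cite{RS01} had extracted, in the continuum limit, from the Coulomb gas
partition function of Ref.~\cite{DSZ}. Their proof sorts the configurations by
the number of non-contractible clusters, the number of branches of each, and
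the permutation of these branches. For each type it counts the compatible
connectivity states, with separate answers at levels $0$ and $1$, and it then
inverts the resulting linear relations. Our purpose is to prove the same result
without any of these three steps.

Several related calculations are known. Chang and Shrock \cite{CS} found the
sum of the amplitudes at a given level by a sieve on colourings, which does not
separate the irreps. For loops rather than clusters, Jones \cite{Jones}
computed the weights of the trace on the annular algebra in the semisimple
case. Multiplicities in periodic Temperley-Lieb spin chains were obtained in
Refs.~\cite{RS07,AK} from the action of translations on the vectors killed by
all nearest-neighbour contractions. Analogues of (\ref{main}) for loop models
are given in Refs.~\cite{MPR,MKP,LM}, and the Potts multiplicities are refined
to representations of $S_Q$ in Ref.~\cite{JRS}.

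The tools we use are borrowed. Treating diagrams of all widths together is the
point of view of Graham and Lehrer \cite{GL}. Reducing a trace to its values on
invertible elements is standard for finite semigroups and diagram algebras
\cite{McA,HR}, and the use of rotations to find multiplicities is in the spirit
of Refs.~\cite{Jones,RS07,AK}. Inclusion-exclusion was used for multiplicities
in Refs.~\cite{CS,RS07}. The step which we have not found in the literature is
to apply the sieve to the rotation diagram itself, orbit by orbit, and to
insert the result into {\em both} sides of the identity to be proved. The
connectivity states then cancel and need not be counted, and neither a spin
representation nor semisimplicity is required.

Section~\ref{sec2} contains the definitions and the one consequence of
planarity that we need. In section~\ref{sec3} we decompose the weight of a
single configuration into traces. In section~\ref{sec4} we deduce
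Eqs.~(\ref{main})--(\ref{ampl}) and the formula of Read and Saleur.

\section{Algebraic preliminaries}
\label{sec2}

We treat $Q$ as an indeterminate, and allow ourselves to divide by it. Both
sides of (\ref{main}) are polynomials in $Q$, so the result will hold for every
complex value.

\subsection{Definition of the diagrams}

A {\em diagram} $\omega:n'\to n$ is a finite graph drawn without crossings on a
horizontal cylinder, meeting the left rim in $n'$ vertices and the right rim in
$n$ vertices. These {\em points} are numbered cyclically, in the same sense on
both rims. Of a diagram we retain only the partition of its $n'+n$ points into
clusters, together with a factor $Q$ for each cluster containing no point. The
product $\beta\alpha$ is obtained by gluing $\beta$ to the right rim of
$\alpha$. A {\em rotation} $R:n\to n$ consists of $n$ disjoint lines joining
each left point $i$ to the right point $i+a$, for some fixed $a$ modulo $n$.

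Gluing together the two rims of $\omega:n\to n$ gives a graph on the torus, its
{\em closure}. A cluster of the closure is {\em winding} if it contains a
closed path whose net number of crossings of the glued rim is non-zero. It
costs nothing to give these clusters a separate weight $y$, so we set
\begin{equation}
 \cZ(\omega)=y^{\#\{\text{winding clusters}\}}\,
 Q^{\#\{\text{other clusters}\}}\,.
\end{equation}
This depends only on the data we have retained. All functions of diagrams are
extended linearly to sums of diagrams.

Now cut the lattice along a time slice, that is, a circle going around the
$L$-direction and meeting $G$ in $L$ vertices. (Edges within the slice are
first bent to one side.) Each $E'\subseteq E$ becomes a diagram
$\omega_{E'}:L\to L$, and
\begin{equation}
 Z=\cZ(\Omega)\big|_{y=Q}\,,\qquad
 \Omega=\sum_{E'\subseteq E}\omega_{E'}\prod_{e\in E'}({\rm e}^{J_e}-1)\,.
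 \label{Omega}
\end{equation}
Note that $\Omega$ is the product of $N$ similar sums, one for each time step.

\subsection{The transfer matrix and its characters}

A {\em state} at level $l$ on $n$ points is a diagram $v:l\to n$, with no
factor of $Q$, whose $l$ left points lie in distinct clusters that all reach
the right rim. These clusters are the bridges, and necessarily $l\le n$. In the
language of Ref.~\cite{RJ}, $v$ is a connectivity of the right rim with $l$
numbered black points.

A diagram $\omega$ acts on the span of the states at level $l$ as follows:
$\T_l(\omega)v=\omega v$ if the $l$ bridges remain distinct and all reach the
new right rim, and $\T_l(\omega)v=0$ otherwise. Further gluing can neither
separate merged bridges nor revive a terminated one, so
$\T_l(\beta\alpha)=\T_l(\beta)\T_l(\alpha)$. Applied to one time step, $\T_l$
gives the transfer matrix at level $l$ of Ref.~\cite{RJ}.

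The group $C_l$ acts on states by shifting the numbers of the left points; we
take $C_0$ to be trivial. This action commutes with every $\T_l(\omega)$. For
an irrep $D$ with character $\chi_D$, let $K_{l,D}(\omega)$ be the trace of
$\T_l(\omega)$ on the subspace where each $P\in C_l$ acts as $\chi_D(P)$. The
characters in (\ref{main}) are $K_{l,D}=K_{l,D}(\Omega)$. As in
Ref.~\cite{RJ}, we also use the twisted traces
\begin{equation}
 K_{l,P}(\omega)=\frac1{|C_l|}\Tr\big(P^{-1}\T_l(\omega)\big)
 =\frac1{|C_l|}\sum_D\bar\chi_D(P)\,K_{l,D}(\omega)\,.
 \label{KlP}
\end{equation}

\subsection{Definition and properties of the caps}
\label{sec:caps}

A rim with $n\ge2$ points has $2n$ {\em positions}, arranged in a ring: the
{\em sites} $x=0,1,\ldots,n-1$ and the {\em gaps}
$x=\frac12,\frac32,\ldots,n-\frac12$, all modulo $n$. A gap lies between two
distinct points, so for $n=1$ there is one site and no gap.

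Consider the right rim of a diagram $\omega$. We say that a site $x$ is
{\em capped} if its cluster contains no other point of either rim, and that a
gap $x$ is {\em capped} if the points $x\pm\frac12$ are in the same cluster.
Let $F(\omega)$ be the set of capped positions. A site and an adjacent gap
cannot both be capped. Hence $F(\omega)$ is {\em sparse}, meaning that it
contains no two adjacent positions.

Caps are created by the usual detach and join operators $U_x:n\to n$. Start
from $n$ horizontal lines. If $x$ is a site, cut the line $x$ in the middle and
divide by $Q$. If $x$ is a gap, join the lines $x\pm\frac12$ by a rung. For a
sparse set $I$, the $U_x$ with $x\in I$ commute, and we denote their product by
$U_I$. Directly from the definitions,
\begin{equation}
 I\subseteq F(U_I\omega)\,,\qquad\mbox{and}\qquad
 U_I\omega=\omega\quad\mbox{if }I\subseteq F(\omega)\,.
 \label{UI}
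\end{equation}
(Cutting at a site which is already capped closes off one cluster, whose weight
cancels the $1/Q$.) Furthermore, once its rung, if any, is shrunk to a vertex,
$U_x$ meets the middle circle of the cylinder in only $n-1$ points. Therefore,
absorbing the normalisation in $\alpha$,
\begin{equation}
 U_x=\beta\alpha\qquad\mbox{with}\quad
 \alpha:n\to n-1\,,\quad\beta:n-1\to n\,.
 \label{factor}
\end{equation}

Planarity enters through the following fact.
\begin{quote}
$(*)$ {\em Let $\omega:n'\to n$ have no cap, where $n\ge1$ and $n'\le n$. Then
$n'=n$, and $\omega$ is a rotation, up to a power of $Q$.}
\end{quote}
To prove it, glue horizontal lines to both rims, so that all points have degree
one. Suppose that two right points are connected. A simple path between them,
together with an arc of the right rim, bounds a disc which avoids the left rim.
Choose the two points and the path so that this arc contains as few points as
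possible. If there is no point in its interior, we have a capped gap. Otherwise
let $x$ be such a point. Its cluster can neither meet the path nor contain
another point of the arc, since either would give a path in the disc with a
shorter arc. This cluster is thus confined to the disc, and $x$ is a capped
site. Both cases are excluded, so the $n$ right points lie in distinct
clusters. Since no site is capped, each of these clusters contains a left
point. Hence $n'=n$, and each contains exactly one. Finally, $n$ disjoint paths
from rim to rim preserve the cyclic order.

\section{Decomposition of the partition function}
\label{sec3}

For $P\in C_l$ having $g$ cycles, define
\begin{equation}
 B_l(P)=\begin{cases}
 1&\mbox{for }l=0\,,\\
 y-1&\mbox{for }l=1\,,\\
 \tilde b^{(g)}(y)&\mbox{for }l\ge2\,.
 \end{cases}
 \label{B}
\end{equation}
We shall prove, by induction on $n$, that every diagram $\omega:n\to n$
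satisfies
\begin{equation}
 \cZ(\omega)=\cK(\omega)\,,\qquad\mbox{where}\quad
 \cK(\omega)\equiv\sum_{l\ge0}\sum_{P\in C_l}B_l(P)\,K_{l,P}(\omega)\,.
 \label{key}
\end{equation}
For $n=0$ the only state is the empty one, and both sides give a factor $Q$ per
cluster. From now on let $n\ge1$, and suppose that $\Delta=\cZ-\cK$ vanishes at
width $n-1$.

\subsection{Reduction to rotations}

For any $\alpha:n\to n'$ and $\beta:n'\to n$ we have
\begin{equation}
 \Delta(\beta\alpha)=\Delta(\alpha\beta)\,.
\end{equation}
Indeed, the two products have the same closure, and they have the same
$K_{l,P}$ because the trace is cyclic and $P$ commutes with $\T_l$. If $\omega$
has a cap at $x$, Eqs.~(\ref{UI}) and (\ref{factor}) therefore give
\begin{equation}
 \Delta(\omega)=\Delta(U_x\omega)=\Delta(\beta\alpha\omega)
 =\Delta(\alpha\omega\beta)=0\,,
 \label{capped}
\end{equation}
since $\alpha\omega\beta$ has width $n-1$.

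By $(*)$, it remains to treat a rotation $R$, say with $g$ cycles. It acts on
the positions, and we introduce the alternating sum
\begin{equation}
 S=\sum_I(-1)^{\|I\|}\,U_IR\,,
 \label{S}
\end{equation}
where $I$ runs over the sparse $R$-invariant sets of positions, and $\|I\|$ is
the number of $R$-orbits in $I$. Every term with $I\neq\emptyset$ has a cap, so
$\Delta(R)=\Delta(S)$ by (\ref{capped}). We now evaluate $\cK(S)$ and $\cZ(S)$.

\subsection{The traces of $S$}

Fix a state $v$ at level $l$ and an element $P\in C_l$. Then $w=P^{-1}Rv$ is a
state with $F(w)=R\,F(v)$, and
\[
 P^{-1}\T_l(U_IR)\,v=\T_l(U_I)\,w\,.
\]
By (\ref{UI}), the coefficient of $v$ in this vector vanishes unless
$I\subseteq F(v)$. If $I\subseteq F(v)$, then $I=RI\subseteq F(w)$, so the
vector is just $w$. The diagonal matrix element is therefore
\begin{equation}
 \langle v|P^{-1}\T_l(S)|v\rangle
 =\delta_{v,w}\sum_{I\subseteq F(v),\ RI=I}(-1)^{\|I\|}\,.
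\end{equation}
When $v=w$, the set $F(v)$ is itself sparse and $R$-invariant. The sum then
runs over all subsets of its set of orbits, and vanishes unless
$F(v)=\emptyset$.

By $(*)$, the only states without caps are the $n$ rotations, at level $l=n$.
For each of them the condition $Pv=Rv$ holds for exactly one $P\in C_n$, and
this $P$ has $g$ cycles. The $n$ equal contributions compensate the factor
$1/|C_n|$ in (\ref{KlP}), leaving
\begin{equation}
 \cK(S)=\begin{cases}
 y-1&\mbox{for }n=1\,,\\
 \tilde b^{(g)}(y)&\mbox{for }n\ge2\,.
 \end{cases}
 \label{KS}
\end{equation}

\subsection{The closure of $S$}

For $n=1$ we have $S=R-U_0R$, whence $\cZ(S)=y-1$, as required.

Let $n\ge2$. The orbits of $R$ are the classes of positions modulo $g$. The
sets $I$ in (\ref{S}) thus correspond to the sparse subsets of a ring of $2g$
positions, $g$ sites alternating with $g$ gaps. The closure of $R$ consists of
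$g$ disjoint winding curves, one for each site of this ring, and $U_I$ modifies
it in two ways:
\begin{enumerate}
\item An orbit of sites cuts one curve into $n/g$ segments. No rung touches
them, since $I$ is sparse, and their weight $Q^{n/g}$ cancels the normalisation
of the cuts. In effect the curve is deleted.
\item An orbit of gaps ties together the two uncut curves on either side of it
(which coincide if $g=1$).
\end{enumerate}
Each orbit therefore lowers the number of winding clusters by one, so that
$\cZ(U_IR)=y^{g-\|I\|}$, with a single exception. If $I$ consists of all the
gaps, the last tie closes the ring and merges nothing, so the weight is $y$
instead of $1$. Hence
\begin{equation}
 \cZ(S)=\sum_I(-1)^{\|I\|}y^{g-\|I\|}+(-1)^g(y-1)\,.
 \label{ZS}
\end{equation}

Going once around the ring of $2g$ positions, one makes $\|I\|$ steps into $I$,
$\|I\|$ steps out of $I$, and $2g-2\|I\|$ steps outside $I$. Giving these the
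weights $-1$, $1$ and $\sqrt y$ respectively, we find
\begin{equation}
 \sum_I(-1)^{\|I\|}y^{g-\|I\|}
 =\Tr\begin{pmatrix}\sqrt y&-1\\1&0\end{pmatrix}^{2g}
 =2\cos(2\pi g\epsilon)\,,\qquad\sqrt y=2\cos(\pi\epsilon)\,,
\end{equation}
because the matrix has eigenvalues ${\rm e}^{\pm i\pi\epsilon}$. Thus
$\cZ(S)=\tilde b^{(g)}(y)$, in agreement with (\ref{KS}). This shows that
$\Delta(R)=0$, and completes the proof of (\ref{key}).

\section{Amplitudes of the eigenvalues}
\label{sec4}

\subsection{Expansion of $Z$ over the $K_{l,D}$}

Applying (\ref{key}) to the sum $\Omega$ of Eq.~(\ref{Omega}) and inserting
(\ref{KlP}), we obtain
\begin{equation}
 \cZ(\Omega)=\sum_{l=0}^L\sum_D
 \left(\frac1{|C_l|}\sum_{P\in C_l}\bar\chi_D(P)\,B_l(P)\right)K_{l,D}\,.
 \label{final}
\end{equation}
The shift by $a$ in $C_l$ has $a\wedge l$ cycles, and its character in the
irrep $D_k$, with $1\le k\le l$, is ${\rm e}^{-2\pi ika/l}$. Setting $y=Q$
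therefore gives Eqs.~(\ref{main})--(\ref{ampl}), which is the result we set out
to prove. When all time steps are identical,
$K_{l,D_k}=\sum_i(\lambda_i)^N$ is a sum over the eigenvalues of $\T_{l,D_k}$,
and each of these enters $Z$ with the amplitude $b^{(l,D_k)}$.

Eq.~(\ref{final}) also contains the decomposition, given in Ref.~\cite{RJ}, of
the partition function $Z_j$ restricted to configurations with $j$ winding
clusters. Indeed $\cZ(\Omega)=\sum_j(y/Q)^jZ_j$, while the characters do not
depend on $y$. Comparing powers of $y$ yields
\begin{equation}
 Z_j=\sum_{l,D_k}b_j^{(l,D_k)}K_{l,D_k}\,,
\end{equation}
where $b_j^{(l,D_k)}$ is the term of degree $j$ in $Q$ of $b^{(l,D_k)}$.
Finally, summing (\ref{ampl}) over $k$ leaves only the term $a=l$. This gives
the sum rule $\sum_kb^{(l,D_k)}=\tilde b^{(l)}(Q)$ for $l\ge2$ \cite{CS,RJ}.

\subsection{The formula of Read and Saleur}

The passage to the arithmetic form is the same as in Ref.~\cite{RJ}. It uses
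the classical evaluation of Ramanujan's sum \cite[Theorem 272]{HW},
\begin{equation}
 \sum_{1\le h\le r,\ h\wedge r=1}{\rm e}^{2\pi ikh/r}
 =\frac{\mu(s)\,\phi(r)}{\phi(s)}\,,\qquad s=\frac r{r\wedge k}\,,
\end{equation}
where $\mu$ and $\phi$ are the functions of M\"obius and Euler. The terms of
(\ref{ampl}) with $a\wedge l=d$ form such a sum, with $r=l/d$. Let
$m=l/(l\wedge k)$ be the order of the root of unity ${\rm e}^{2\pi ik/l}$. Then
$s$ is the order of its $d$'th power, namely $m/(m\wedge d)$. Writing
$(-1)^d=\cos(\pi d)$ in (\ref{btilde}), we find for $l\ge2$
\begin{equation}
 b^{(l,D_k)}=\Lambda(l,m;e_0)+\frac{Q-1}2\,\Lambda\big(l,m;\tfrac12\big)\,,
 \label{RS}
\end{equation}
where
\begin{equation}
 \Lambda(l,m;e)=\frac2l\sum_{d|l}
 \frac{\mu\big(\frac m{m\wedge d}\big)\,\phi\big(\frac ld\big)}
 {\phi\big(\frac m{m\wedge d}\big)}\,\cos(2\pi de)\,.
\end{equation}
This is the formula of Read and Saleur.%
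\footnote{The introduction of the arXiv version of Ref.~\cite{RJ} prints the
second coefficient as $Q-1$, with the same normalisation of $\Lambda$. The
character formula derived there, our Eq.~(\ref{ampl}), requires $(Q-1)/2$. With
the printed coefficient the two amplitudes at level $2$ would add up to
$Q^2-2Q$, rather than to $\tilde b^{(2)}=Q^2-3Q+1$.}
In particular, the amplitude depends on $k$ only through the divisor $m$ of
$l$. At level $2$, for example, it is $Q(Q-3)/2$ for $m=1$ and $(Q-1)(Q-2)/2$
for $m=2$.

\section{Conclusion}

We have derived the toroidal amplitudes from the cyclicity of the trace, the
planarity statement $(*)$, and the alternating sum (\ref{S}). Since
Eq.~(\ref{key}) holds configuration by configuration, the couplings are
arbitrary, and the lattice need not be generic in the sense of Ref.~\cite{RJ}.
The square and honeycomb lattices, in particular, need no separate discussion.
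On a given lattice different blocks may share an eigenvalue, in which case the
corresponding amplitudes add.

The argument also accounts for each part of the answer. The cosine in
(\ref{btilde}) is the partition function of caps which exclude their neighbours
on a ring. The term $(-1)^d(Q-1)$ comes from the one set of caps that closes
the ring, and so creates a cluster winding in both directions. Level $1$ is
exceptional because a single point has no neighbour to which it could be
joined.

\begin{thebibliography}{99}

\bibitem{FK} C.M.~Fortuin and P.W.~Kasteleyn, Physica {\bf 57}, 536 (1972).

\bibitem{RJ} J.-F.~Richard and J.L.~Jacobsen, {\em Eigenvalue amplitudes of the
Potts model on a torus}, Nucl.\ Phys.\ B {\bf 769}, 256 (2007)
[math-ph/0608055].

\bibitem{RS01} N.~Read and H.~Saleur, Nucl.\ Phys.\ B {\bf 613}, 409 (2001).

\bibitem{DSZ} P.~Di Francesco, H.~Saleur and J.-B.~Zuber, J.\ Stat.\ Phys.\
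{\bf 49}, 57 (1987).

\bibitem{CS} S.-C.~Chang and R.~Shrock, {\em Transfer matrices for the
partition function of the Potts model on toroidal lattice strips},
cond-mat/0506274.

\bibitem{Jones} V.F.R.~Jones, {\em A quotient of the affine Hecke algebra in
the Brauer algebra}, Enseign.\ Math.\ {\bf 40}, 313 (1994).

\bibitem{RS07} N.~Read and H.~Saleur, {\em Enlarged symmetry algebras of spin
chains, loop models, and $S$-matrices}, cond-mat/0701259.

\bibitem{AK} B.~Aufgebauer and A.~Kl\"umper, {\em Quantum spin chains of
Temperley-Lieb type: periodic boundary conditions, spectral multiplicities and
finite temperature}, arXiv:1003.1932.

\bibitem{MPR} A.~Morin-Duchesne, P.A.~Pearce and J.~Rasmussen, {\em Modular
invariant partition function of critical dense polymers}, arXiv:1303.4895.

\bibitem{MKP} A.~Morin-Duchesne, A.~Kl\"umper and P.A.~Pearce, {\em Critical
site percolation on the triangular lattice: from integrability to conformal
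partition functions}, arXiv:2211.12379.

\bibitem{LM} A.~Langlois-R\'emillard and A.~Morin-Duchesne, {\em Uncoiled
affine Temperley-Lieb algebras and their Wenzl-Jones projectors},
arXiv:2302.12782.

\bibitem{JRS} J.L.~Jacobsen, S.~Ribault and H.~Saleur, {\em Spaces of states of
the two-dimensional $O(n)$ and Potts models}, arXiv:2208.14298.

\bibitem{GL} J.J.~Graham and G.I.~Lehrer, {\em The representation theory of
affine Temperley-Lieb algebras}, Enseign.\ Math.\ {\bf 44}, 173 (1998).

\bibitem{McA} D.B.~McAlister, {\em Characters of finite semigroups},
J.~Algebra {\bf 22}, 183 (1972).

\bibitem{HR} T.~Halverson and A.~Ram, Adv.\ Math.\ {\bf 116}, 263 (1995).

\bibitem{HW} G.H.~Hardy and E.M.~Wright, {\em An Introduction to the Theory of
Numbers}, 5th ed.\ (Oxford University Press, 1979).

\end{thebibliography}

\end{document}
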